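\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Unbounded Euler flows of finite total curvature]
{Sharp rigidity and pressure estimates for unbounded steady Euler flows
of finite total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gui, Li, Xie and Xu recently proved rigidity and pressure estimates for
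bounded planar steady Euler flows of finite total curvature. We treat
$H^1_{\loc}$ flows whose velocity may be unbounded. First, in the plane and
the half-plane, a flow of finite total curvature with no stagnation points
is a shear flow as soon as $|\bv|=O(|x|^{1/2})$. Second, in these domains
and in the strip, with no growth condition at all, the total curvature is
at least $\pi$ times the oscillation of the pressure; in the strip the
pressure also converges at both ends. Third, we construct smooth flows in
the plane which show that the exponent $1/2$ and the constant $\pi$ are
optimal. They have no stagnation points, are not shear flows, and satisfy
$\nabla P\in L^q$ for all $q>2$. This answers a question of Gui, Li, Xie
and Xu in the negative.
\end{abstract}

\maketitle

\section{Introduction}

We consider the steady motion of an ideal incompressible fluid,
\begin{equation}\label{euler}
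\bv\cdot\nabla\bv+\nabla P=0,\qquad \Div\bv=0\qquad\text{in }\Omega,
\end{equation}
where $\Omega$ is one of
\[
\R^2,\qquad \R^2_+=\R\times(0,\infty),\qquad \Omega_\infty=\R\times(-1,1).
\]
A \emph{flow} is a solution with $\bv=(v_1,v_2)$ and $P$ in
$H^1_{\loc}(\overline\Omega)$ such that $v_2$ has zero trace on the walls.
It is a \emph{shear flow} if $\bv$ is parallel to a fixed direction and
invariant along it. It has \emph{no essential stagnation points} if $|\bv|$
has a positive essential infimum on each compact subset of
$\overline\Omega$. The \emph{total curvature}, brought into this subject by
Gui, Xie and Xu \cite{GXX}, is
\[
\T(\bv,\Omega)=\int_\Omega\frac{|v_1\nabla v_2-v_2\nabla v_1|^2}{|\bv|^2}\,dx
=\int_\Omega\frac{|\nabla P|^2}{|\bv|^2}\,dx,
\]
with integrand zero where $\bv=0$. We often write $\T$ for it.

Hamel and Nadirashvili \cite{HN1,HN2} showed that a flow whose speed lies
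between two positive constants is a shear flow. De Regibus and Ruiz
\cite{DR} found bounded non-shear flows with no stagnation points; see also
\cite{GRXX}. The closest work to ours is that of Gui, Li, Xie and Xu
\cite{GLXX}. Their Theorem 1.1 gives three properties of a \emph{bounded}
flow with $\T<\infty$. In $\R^2$ and $\R^2_+$ it is a shear flow unless it
has essential stagnation points. Its pressure has a limit at each end of
the domain. Finally $\T\ge c_\Omega\osc_\Omega P$, where $c_\Omega=2\pi$ in
the plane and $c_\Omega=\pi$ in the half-plane and the strip. Their
Theorem 1.2 shows that a flow in $\R^2$ or $\R^2_+$, bounded or not, with
no essential stagnation points and with $\nabla P\in L^q$, $1\le q\le2$, is
a shear flow. They ask whether this remains true for $2<q<\infty$
\cite[Remark 3.1]{GLXX}.

Shear flows can grow at any rate, so it is natural to ask what boundedness
contributes to these results. In the plane and the half-plane, the
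classification in \cite{GXX} allows the growth $|\bv|=O(\sqrt{\log|x|})$.
This is about all that one can get from the equation
$\Div(|\bv|^2\nabla\theta)=0$ for the flow angle $\theta$ if $|\bv|^2$ is
regarded as an arbitrary weight: Liouville theorems for such equations fail
once the weight may grow like a positive power \cite{Vil}. In the strip,
Gui, Wang, Xu and Yang \cite{GWXY} characterize shear flows without assuming
boundedness, but deduce it from their hypothesis on the streamlines. We show
that the Euler system carries rigidity well past the logarithmic range, and
we find the exponent at which it stops.

\subsection{Main results}
Our first theorem removes the boundedness assumption from
\cite[Theorem 1.1]{GLXX}, or replaces it by a growth condition.

\begin{theorem}\label{main}
Let $\Omega\in\{\R^2,\R^2_+,\Omega_\infty\}$ and let $(\bv,P)$ be a flow in
$\Omega$ with finite total curvature.
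\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\Omega=\R^2$ or $\R^2_+$. If the flow has no essential
stagnation points and
\begin{equation}\label{growth}
|\bv(x)|\le C(1+|x|)^{1/2}\qquad\text{for a.e. }x\in\Omega,
\end{equation}
then it is a shear flow.
\item The pressure is continuous and bounded. If $\Omega=\Omega_\infty$, it
converges to a constant as $x_1\to+\infty$ and to a constant as
$x_1\to-\infty$, uniformly in $x_2$. If $\Omega=\R^2$ or $\R^2_+$, it has a
limit as $|x|\to\infty$ provided that
\begin{equation}\label{parab}
\int_1^\infty\Big(\int_{\Omega\cap\partial B_r}|\bv|^2\,ds\Big)^{-1}dr=\infty.
\end{equation}
\item With no condition on the growth of $\bv$,
\begin{equation}\label{lower}
\T(\bv,\Omega)\ge\pi\osc_\Omega P.
\end{equation}
If $\Omega=\R^2$ and \eqref{parab} holds, then $\T\ge2\pi\osc_{\R^2}P$.
\end{enumerate}
\end{theorem}

The second theorem shows that \eqref{growth} and \eqref{lower} cannot be
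improved in the plane.

\begin{theorem}\label{example}
For every $\alpha>1/2$ there is a smooth flow in $\R^2$ with the following
properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $v_2>0$ and $|\bv(x)|\le C(1+|x|)^\alpha$ everywhere.
\item There are $p_-<p_+$ such that $P(x_1,x_2)\to p_\pm$ as
$x_1\to\pm\infty$, for each fixed $x_2$. In particular, the flow is not a
shear flow.
\item $\T(\bv,\R^2)=\pi\osc_{\R^2}P=\pi(p_+-p_-)$.
\item $\nabla P$ is bounded and belongs to weak $L^2$. Hence
$\nabla P\in L^q(\R^2)$ for every $q>2$.
\end{enumerate}
\end{theorem}

Together with \cite[Theorem 1.2]{GLXX}, this settles the question quoted
above.

\begin{coro}
Let $1\le q\le\infty$. There is a non-shear flow in $\R^2$ with no essential
stagnation points and with $\nabla P\in L^q(\R^2)$ if and only if $q>2$.
\end{coro}

\begin{remark}
Bounded flows satisfy \eqref{growth} and \eqref{parab}, so
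Theorem \ref{main} contains the conclusions of \cite[Theorem 1.1]{GLXX} in
all three unbounded domains. We do not discuss the periodic strip, which has
no far field. The examples in \cite[Section 6]{GLXX} show that $\pi$ is also
optimal in $\R^2_+$ and $\Omega_\infty$.
\end{remark}

\begin{remark}
The passage from boundedness to \eqref{parab} is a routine length--area
argument. The substantial new statements in Theorem \ref{main} are part (i)
and those that hold with no growth condition. By Theorem \ref{example},
all three conclusions of \cite[Theorem 1.1]{GLXX} fail in the plane for
growth $|x|^\alpha$, $\alpha>1/2$.
\end{remark}

\begin{remark}
We leave two questions open. We do not know whether \eqref{growth} alone
forces $P$ to converge when stagnation points are present. We also do not
know whether a \emph{bounded} flow can serve as a counterexample for
$2<q<\infty$.
\end{remark}

\subsection{Key ingredients of the proofs}
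As in \cite{GLXX}, we view $\T$ as the integral over $t$ of the angle
through which $\bv$ turns along $\{P=t\}$. For bounded flows almost all of
these level sets are compact. For unbounded flows they need not be, and we
have to understand their ends.

\subsubsection{Straight streamlines}
The points whose streamline is not almost straight over a length $r$ carry
kinetic energy $O(r^2)$, however fast $\bv$ grows. Most level curves of $P$
travel only a distance $o(r)$ among such points. Since long straight
streamlines cannot cross, $\bv$ becomes parallel to one fixed line along all
ends of these curves. So each curve turns $\bv$ by a positive multiple of
$\pi$, which gives \eqref{lower}.

\subsubsection{Rigidity}
Without stagnation points, a nonconstant pressure produces two families of
fast streamlines that approach each other on the high-pressure side. They
cannot collide, and Bernoulli's law then makes all streamlines on that side
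horizontal up to a height $o(1)$. Here we follow curves transversal to the
flow, a device from \cite{HN1,HN2}. Next, the vertical momentum equation
shows that $P$ varies by a definite amount along each fast streamline. On
the other hand, a logarithmic Caccioppoli estimate yields a fast streamline
of length about $r$ along which $P$ varies by only $o(|\bv|^2/r)$. The two
statements are incompatible under \eqref{growth}.

\subsubsection{The examples}
As in \cite{DR,GRXX}, the stream function is a monotone solution of
$\Delta u=f(u)$ joining two one-dimensional solutions. Those papers minimize
an energy in a strip. We work in the whole plane, design $f$ by inverting an
Abel transform, and use the sliding method of Berestycki and Nirenberg
\cite{BN} together with a shooting parameter in the far field.

Section \ref{s:prelim} recalls facts about level sets. Sections
\ref{s:lower} and \ref{s:far} prove parts (iii) and (ii) of
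Theorem \ref{main}, and Section \ref{s:rigid} proves part (i). The examples
are built in Section \ref{s:ex}.

\section{Preliminaries}\label{s:prelim}

Extending $v_1$ and $P$ evenly and $v_2$ oddly across the walls, repeatedly
in the strip, gives a flow in $\R^2$. Since $\Delta P=2\det\nabla\bv$, the
Jacobian estimate of \cite{CLMS} gives $P\in W^{2,1}_{\loc}(\R^2)$, so $P$
is continuous; see \cite[Lemmas 2.1 and 2.2]{GLXX}. We write
$\bv=\nabla^\perp\psi$, where $\nabla^\perp=(-\partial_2,\partial_1)$. Then
$\psi\in H^2_{\loc}$ is constant on each wall, and \eqref{euler} gives
\begin{equation}\label{perp}
\nabla^\perp P=v_1\nabla v_2-v_2\nabla v_1 .
\end{equation}
We use precise representatives. For $g=P$ or $g=\psi$ and measurable
$h\ge0$, we have the coarea formula \cite{MSZ}
\[
\int h|\nabla g|\,dx=\int_\R\int_{g^{-1}(t)}h\,ds\,dt .
\]

We also need the following results of Bourgain, Korobkov and Kristensen
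\cite{BKK}. Let $g\in W^{2,1}_{\loc}(\R^2)$ and let $B$ be a disc. Almost
every level set of $g$ meets $B$ in finitely many disjoint $C^1$ loops and
$C^1$ arcs ending on $\partial B$. Moreover, for each $\eps>0$ there are an
open set $V\subset\R$ with $|V|<\eps$ and $g_\eps\in C^1(\R^2)$ such that
\begin{equation}\label{luzin}
g=g_\eps,\quad\nabla g=\nabla g_\eps\ne0\qquad
\text{on }B\cap g^{-1}(\R\setminus V).
\end{equation}

\begin{lemma}[{cf.\ \cite[Lemma 2.5]{GLXX}}]\label{l:level}
Let $g\in\{P,\psi\}$ and $w\in H^1_{\loc}(\R^2)$. For a.e.\ $t$, the set
$g^{-1}(t)$ is a properly embedded one-dimensional $C^1$ manifold, along
which $\nabla g$ is a continuous nonvanishing normal field. The restriction
of $w$ to it is of class $H^1_{\loc}$, with derivative
$\partial_sw=\nabla w\cdot\tau$, where $\tau$ is the unit tangent.
\end{lemma}

\begin{proof}
The first assertion follows from the results just quoted, by exhausting the
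plane with discs. For the second, take smooth $w_j$ with
$\sum_j\|w_j-w\|^2_{H^1(B)}<\infty$. By the coarea formula,
\[
\sum_j\int_{B\cap g^{-1}(t)}
\frac{|w_j-w|^2+|\nabla w_j-\nabla w|^2}{|\nabla g|}\,ds<\infty
\qquad\text{for a.e. }t.
\]
As $|\nabla g|$ is locally bounded on the level set, we can pass to the
limit in the chain rule for $w_j$.
\end{proof}

We call a value of $P$ or $\psi$ \emph{regular} if it lies outside a null
set, which we enlarge countably many times as needed. In particular,
Lemma \ref{l:level} applies to $\bv$ and $P$ on regular levels, and
identities such as \eqref{perp} hold there almost everywhere. The wall
values of $\psi$ and the extreme values of $P$ are not regular. A
\emph{regular streamline} is a component of a regular level set of $\psi$.
An \emph{isobar} is a component of $\Omega\cap P^{-1}(t)$ with $t$ regular,
oriented by $\nabla^\perp P$.

\begin{lemma}[{cf.\ \cite[Lemmas 4.2--4.5]{GLXX}}]\label{l:turn}
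On a regular level set of $P$, the field $\bv$ does not vanish, it is
horizontal at points of the walls, and its angle $\theta$ satisfies
$\partial_s\theta=|\nabla P|/|\bv|^2>0$. If $\Theta(t)$ denotes the total
increase of $\theta$ along all isobars at level $t$, then
\begin{equation}\label{coarea}
\T(\bv,\Omega)=\int_\R\Theta(t)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{perp}, $v_1\partial_sv_2-v_2\partial_sv_1=|\nabla P|$, and this is
locally bounded below on the level set. If $\bv$ vanished at $s=0$, then
$|\bv|\le C|s|^{1/2}$ and so $|\partial_s\bv|\ge c|s|^{-1/2}$ nearby,
contradicting $\partial_s\bv\in L^2_{\loc}$. The formula for
$\partial_s\theta$ follows, and the coarea formula gives \eqref{coarea}. The
level set is symmetric about each wall and $v_2$ is continuous and odd on
it, so $v_2=0$ at wall points.
\end{proof}

In Sections \ref{s:lower}--\ref{s:rigid} we assume $\T<\infty$, and we
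require $\Theta(t)<\infty$ at regular values. An \emph{end} is a half of an
isobar that tends to infinity. Along each end, $\theta$ is monotone and
bounded, so $\bv/|\bv|$ has a limit.

\section{Lower bounds on the total curvature}\label{s:lower}

Let $\ell>0$ and $0<\eta<1$. We say that $z\in\Omega$ is
\emph{$(\ell,\eta)$-straight} if it lies on a regular streamline whose
arclength parametrization $\gamma_z$, with $\gamma_z(0)=z$, satisfies
\[
|\bv(\gamma_z(s))-\bv(z)|\le\eta|\bv(z)|\qquad\text{for }|s|\le\ell .
\]
Closed streamlines are parametrized periodically. On the sets appearing in
\eqref{luzin} the map $(z,s)\mapsto\gamma_z(s)$ is continuous, so the
straight points form a Borel set.

\begin{lemma}\label{l:straight}
The set $N$ of points that are not $(\ell,\eta)$-straight satisfies
\[
\int_N|\bv|^2\,dx\le8\ell^2\eta^{-2}\,\T .
\]
\end{lemma}

\begin{proof}
On a regular streamline $\gamma$, equation \eqref{euler} reads
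$|\bv|\,\partial_s\bv=-\nabla P$. Put
\[
h=\frac{|\partial_s\bv|^2}{|\bv|}=\frac{|\nabla P|^2}{|\bv|^3},\qquad
q(z)=\int_{-\ell}^{\ell}h(\gamma_z(s))\,ds .
\]
Suppose that $4\ell q(z)\le\eta^2|\bv(z)|$. For $|s|\le\ell$, as long as
$|\bv|\le2|\bv(z)|$ between $z$ and $\gamma_z(s)$, the Cauchy--Schwarz
inequality gives
\[
|\bv(\gamma_z(s))-\bv(z)|\le\big(2|\bv(z)|\,\ell q(z)\big)^{1/2}<\eta|\bv(z)|.
\]
By continuity, $z$ is straight. Hence $|\bv|\le4\ell\eta^{-2}q$ on
$N\cap\gamma$, and by Fubini's theorem
\[
\int_{N\cap\gamma}|\bv|\,ds\le8\ell^2\eta^{-2}\int_\gamma h\,ds .
\]
Sum over the components of $\Omega\cap\psi^{-1}(c)$ and integrate in $c$.
Since $|\nabla\psi|=|\bv|$ and $\int_\Omega h|\bv|\,dx=\T$, the coarea
formula gives the result.
\end{proof}

\begin{lemma}\label{l:small}
If $r_k\to\infty$ and $\int_{N_k}|\bv|^2\,dx=O(r_k^2)$, then
$\int_{N_k}|\nabla P|\,dx=o(r_k)$.
\end{lemma}

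\begin{proof}
For every $R$,
\[
\int_{N_k}|\nabla P|\,dx\le\int_{B_R}|\nabla P|\,dx
+Cr_k\,\T(\bv,\Omega\setminus B_R)^{1/2}.
\]
Divide by $r_k$, let $k\to\infty$, and then let $R\to\infty$.
\end{proof}

Suppose that for all $n\ge2$ and $r\ge1$ we have measurable sets $N_{n,r}$
which contain every point that is not $(nr,1/n)$-straight and satisfy
\begin{equation}\label{Nnr}
\int_{N_{n,r}}|\bv|^2\,dx\le C_nr^2 .
\end{equation}
Such sets exist by Lemma \ref{l:straight}; we shall use larger ones in
Section \ref{s:rigid}. By Lemma \ref{l:small}, whenever $r_n$ is large
enough in terms of $n$, the set $N_n=N_{n,r_n}$ satisfies
\begin{equation}\label{Nn}
\int_{N_n}|\nabla P|\,dx\le2^{-n}r_n .
\end{equation}
Fix such a sequence $r_n\to\infty$.

\begin{lemma}\label{l:zn}
After discarding a null set of values of $P$, every end $\E$ contains, for
all large $n$, a point $z_n\notin N_n$ such that $|z_n|\ge r_n$ and the part
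of $\E$ preceding $z_n$ lies in $B_{2r_n}$.
\end{lemma}

\begin{proof}
By \eqref{Nn} and the coarea formula,
$\sum_nr_n^{-1}\mathcal H^1(N_n\cap P^{-1}(t))<\infty$ for a.e.\ $t$. So
$\E\cap N_n$ has length $o(r_n)$. Before it first leaves $B_{2r_n}$, the end
travels a length at least $r_n$ outside $B_{r_n}$. Thus a set of positive
length is available for $z_n$. We choose $z_n$ in it so that $\bv(z_n)$
agrees with the continuous representative of $\bv$ along $\E$.
\end{proof}

\begin{lemma}\label{l:parallel}
Let $z_n$ and $z_n'$ be $(nr_n,1/n)$-straight, with $|z_n|+|z_n'|=O(r_n)$.
Then the angle between the lines $\R\bv(z_n)$ and $\R\bv(z_n')$ tends to
zero. If $\Omega\ne\R^2$, both lines tend to the horizontal.
\end{lemma}

\begin{proof}
Dilate by $1/r_n$. Along a subsequence, the two streamlines converge in
$C^1_{\loc}$ to complete straight lines. If these were not parallel, the
streamlines would cross transversally for large $n$. This is impossible,
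because regular level sets of $\psi$ are disjoint $C^1$ manifolds. If
$\Omega\ne\R^2$, the limit lines lie in a closed horizontal half-plane, so
they are horizontal.
\end{proof}

\begin{prop}\label{p:ends}
There is a unit vector $\mathbf e$, horizontal if $\Omega\ne\R^2$, such that
$\bv/|\bv|$ tends to $\mathbf e$ or $-\mathbf e$ along every end. Along
every isobar, $\theta$ increases by a positive multiple of $\pi$, and by at
least $2\pi$ if the isobar is a loop.
\end{prop}

\begin{proof}
For the first assertion, apply Lemma \ref{l:parallel} to the points that
Lemma \ref{l:zn} provides on two ends. The assertion about loops follows
from Lemma \ref{l:turn}. Any other isobar terminates in each direction
either at a wall or in an end. In both cases $\bv/|\bv|$ tends to
$\pm\mathbf e$, and $\theta$ is strictly increasing in between.
\end{proof}

\begin{proof}[Proof of \eqref{lower}]
Every regular $t\in(\inf P,\sup P)$ is the level of some isobar, so
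$\Theta(t)\ge\pi$. Now use \eqref{coarea}. In particular, $P$ is bounded.
\end{proof}

\section{Far-field behavior of the pressure}\label{s:far}

By Proposition \ref{p:ends}, each regular level carries finitely many
isobars. An unbounded regular level set therefore contains an unbounded
isobar.

\begin{proof}[Proof of Theorem \ref{main}\textup{(ii)} and completion of
\textup{(iii)}]
Let $\Omega=\R^2$ or $\R^2_+$, and suppose that $P$ has no limit at
infinity. Choose regular values $t_1<t_2$ strictly between its lower and
upper limits. Since $\Omega\setminus B_r$ is connected, both level sets are
unbounded. Hence both meet every large circle, and for a.e.\ large $r$,
\[
(t_2-t_1)^2\le\int_{\Omega\cap\partial B_r}|\bv|^2\,ds
\int_{\Omega\cap\partial B_r}\frac{|\nabla P|^2}{|\bv|^2}\,ds .
\]
The last factor is integrable in $r$, so \eqref{parab} fails. Thus
\eqref{parab} implies that $P$ has a limit $P_\infty$. In the plane, all
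isobars at levels $t\ne P_\infty$ are then loops, and \eqref{coarea} gives
$\T\ge2\pi\osc P$.

Now let $\Omega=\Omega_\infty$. As in \cite{GWXY}, we use that the momentum
flux $\int_{-1}^1(v_1^2+P)\,dx_2$ is independent of $x_1$; this follows from
$\partial_1(v_1^2+P)+\partial_2(v_1v_2)=0$ and the wall condition. Since $P$
is bounded, so is $\int_{-1}^1v_1^2\,dx_2$. At a $(10,1/10)$-straight point
we have $|v_2|\le|v_1|$, for otherwise the streamline would leave the strip.
By Lemma \ref{l:straight}, the other points carry finite kinetic energy.
Therefore
\[
\int_{\Omega\cap\{|x_1|<L\}}|\bv|^2\,dx\le CL\qquad(L\ge1).
\]
If $P$ had no uniform limit as $x_1\to+\infty$, two level sets $t_1<t_2$
would meet every cross-section far to the right, as above. Then
\[
(t_2-t_1)L\le\int_{\Omega\cap\{L<x_1<2L\}}|\nabla P|\,dx\le(CL\,\T)^{1/2}
\]
for all large $L$, which is absurd. The left end is treated in the same way.
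\end{proof}

\section{Rigidity without stagnation points}\label{s:rigid}

We now prove Theorem \ref{main}(i). By reflection we may take
$\Omega=\R^2$. The speed is locally bounded above and below, so
$\bv/|\bv|=(\cos\theta,\sin\theta)$ for some $\theta\in H^1_{\loc}(\R^2)$
\cite{BM}, and
\begin{equation}\label{theta}
\nabla^\perp P=|\bv|^2\nabla\theta,\qquad\Div(|\bv|^2\nabla\theta)=0 .
\end{equation}
If $P$ is constant, then so is $\theta$, and $\Div\bv=0$ shows that the flow
is a shear flow. \emph{For the rest of this section we assume that $P$ is
not constant}, and we seek a contradiction.

\subsection{Fast streamlines}
By De Giorgi's theorem \cite{GT}, $\theta$ is continuous. Near any point,
after a rotation, $(x_1,\psi)$ is thus a bi-Lipschitz system of coordinates.
The Bernoulli function $H=P+\frac12|\bv|^2$ is in $H^1_{\loc}$ and satisfies
$\bv\cdot\nabla H=0$, so it is locally an $H^1$ function of $\psi$ alone.
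Consequently $\bv$ is continuous, all streamlines are $C^1$ curves, and $H$
is constant on each. As $P$ is bounded, the speed is bounded on each
streamline. Moreover, there is $n_*$ such that the speed varies by at most a
factor $2$ on any streamline where it reaches $n_*$. The sets that we build
from streamlines below are continuous images of Borel sets, hence
measurable.

Since $\theta$ is single-valued, no isobar is a loop. By
Proposition \ref{p:ends} and a rotation, $\theta$ has a limit
$\theta(\E)\in\pi\mathbb Z$ along every end $\E$. We also record that
\begin{equation}\label{meet}
\begin{gathered}
\text{if $\theta$ takes values $a<b$ in a domain $D$,}\\
\text{then some isobar meets $D\cap\{a<\theta<b\}$.}
\end{gathered}
\end{equation}
Indeed, $\nabla\theta$, and hence $\nabla P$, is nonzero on a part of this
set of positive measure, and the coarea formula applies.

Let $E(r)=\int_{B_r}|\bv|^2\,dx$. Isobars are unbounded, so
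$\int_{B_r}|\nabla P|\,dx\ge cr$ for large $r$. Lemma \ref{l:small} then
gives $E(r)/r^2\to\infty$. Since $E(r)\le Cr^3$ for $r\ge1$, there are
arbitrarily large $r$ with
\begin{equation}\label{doubling}
E(50r)\le2\cdot50^3E(r).
\end{equation}

Let $Q_r=[-20r,20r]\times[-6r,6r]$. A \emph{piece} is a component of the
intersection of a streamline with $\{|v_2|<2|v_1|\}$. It is a graph over an
interval of the $x_1$-axis. We call it \emph{$r$-bent} if it contains an arc
in the band $\{|x_2|\le6r\}$ on which $|v_2/v_1|$ takes both values $1/2$
and $1$. There is then a subarc joining these values on which
$1/2\le|v_2/v_1|\le1$. Along it $x_2$ is monotone, so its length is at most
$Cr$. Hence an $r$-bent piece $\omega$ of a regular streamline has
$\int_\omega|\nabla\theta|^2ds\ge c/r$. Also $\omega\cap Q_r$ has length at
most $Cr$. If the speed reaches $n_*$ on $\omega$, we obtain
\[
\int_{\omega\cap Q_r}|\bv|\,ds\le Cr^2\int_\omega|\bv||\nabla\theta|^2\,ds .
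\]
By the coarea formula, these pieces carry kinetic energy at most $Cr^2\T$
in $Q_r$. The remaining bent pieces carry at most $Cn_*^2r^2$ there.

Let $N_{n,r}$ consist of the points that are not $(nr,1/n)$-straight, the
points of $Q_r$ where $|\bv|<n$, and the points of $Q_r$ on $r$-bent pieces.
We have just checked \eqref{Nnr}. Choose $r_n\to\infty$ satisfying
\eqref{Nn}, \eqref{doubling} and
\begin{equation}\label{half}
\int_{N_n}|\bv|^2\,dx\le\tfrac12E(r_n).
\end{equation}

Call the points of $([-20r_n,20r_n]\times[-4r_n,4r_n])\setminus N_n$
\emph{good}. Compare them, by Lemma \ref{l:parallel}, with the points $z_n$
of a fixed end. For large $n$ we find that the streamline through any good
point $z$ contains a graph $\sigma(z)$ over $[-20r_n,20r_n]$, whose slope is
$o(1)$ uniformly in $z$ and on which $|\bv|\ge n-1$. In particular,
$\sigma(z)$ passes above or below any given disc once $n$ is large. Since
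$z$ is not on a bent piece,
\begin{equation}\label{cont}
\begin{gathered}
\text{the continuation of $\sigma(z)$ to the right has slope in $(-1,1)$}\\
\text{for as long as it stays in $\{|x_2|\le6r_n\}$.}
\end{gathered}
\end{equation}
For an end $\E$, put $\sigma_n(\E)=\sigma(z_n)$, with $z_n$ from
Lemma \ref{l:zn}. For large $n$ this arc lies in $\{|x_2|\le3r_n\}$, and
$\theta\to\theta(\E)$ uniformly on it.

\begin{lemma}\label{l:range}
There are $\theta^-<\theta^+$ in $\pi\mathbb Z$ such that
$\theta^-<\theta<\theta^+$ in $\R^2$, and every isobar $\Gamma$ has ends
$\Gamma^\pm$ with $\theta(\Gamma^\pm)=\theta^\pm$. After passing to a
subsequence of indices $n$, and possibly rotating the plane by $\pi$, the
following holds for every $\Gamma$ and all large $n$.

The arcs $\sigma_n(\Gamma^\pm)$ extend to streamline graphs $\gamma_n^\pm$
over $[-20r_n,\infty)$. These lie in $\{|x_2|\le3r_n\}$ and
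$|\theta-\theta^\pm|<\pi/4$ on them. The graph $\gamma_n^+$ passes above the
origin and is decreasing, while $\gamma_n^-$ passes below it and is
increasing.
\end{lemma}

\begin{proof}
Let $\theta(\E)\ne\theta(\E')$. We claim that $\sigma_n(\E)$ and
$\sigma_n(\E')$ pass on opposite sides of the origin for large $n$. Shorten
the ends so that $\theta$ is within $\pi/4$ of its limit on each. For large
$n$ the two arcs are disjoint and avoid a disc containing the two initial
points. Suppose that both pass above it, with $\sigma_n(\E')$ the higher.
Then $\E'$ runs inside $B_{2r_n}$ from below $\sigma_n(\E)$ to above it, and
so meets it. The values of $\theta$ forbid this. The other cases are
symmetric.

So $\theta(\E)$ takes at most two values. The two ends of an isobar give
different values, which we call $\theta^-<\theta^+$. By \eqref{meet},
$\theta^-\le\theta\le\theta^+$ everywhere, and the strong maximum principle
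for \eqref{theta} makes the inequalities strict.

For one isobar, a subsequence and a rotation by $\pi$ arrange that
$\sigma_n(\Gamma^+)$ passes above the origin. By the claim, for every isobar
and large $n$, $\sigma_n(\Gamma^+)$ passes above and $\sigma_n(\Gamma^-)$
below.

Continue these two arcs to the right together. While both slopes
$\tan\theta$ lie in $(-1,1)$, we have $\theta\in(\theta^+-\pi/4,\theta^+)$
on the upper one and $\theta\in(\theta^-,\theta^-+\pi/4)$ on the lower one.
So the upper one descends, the lower one ascends, and they do not meet. Both
therefore stay in $\{|x_2|\le3r_n\}$. By \eqref{cont}, neither slope ever
reaches $\pm1$.
\end{proof}

Reflection in the $x_1$-axis replaces $\theta$ by $-\theta$ and preserves
this description, exchanging the upper and lower families. Every statement
below about the upper family thus has a counterpart for the lower one.

Fix a smooth nondecreasing $G$ with $G=0$ on $(-\infty,\theta^-+\pi/3]$ and
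$G=1$ on $[\theta^+-\pi/3,\infty)$. When we apply Green's formula to
functions of $P$ and $\theta$, it is justified by mollifying $P$ and
$\theta$, which converge locally uniformly and in $H^1_{\loc}$.

\subsection{The high-pressure side}
Let $\overline P=\sup P$.

\begin{lemma}\label{l:sections}
There are $X_j\to\infty$ such that $P\to\overline P$ uniformly on the
segments $I_j=\{X_j\}\times[-j,j]$.
\end{lemma}

\begin{proof}
For fixed $j$ and a.e.\ $x_1\ge j$, \eqref{growth} gives
\[
\Big(\int_{-j}^j|\nabla P|\,dx_2\Big)^2
\le Cjx_1\int_{-j}^j\frac{|\nabla P|^2}{|\bv|^2}\,dx_2 .
\]
The last integral is integrable in $x_1$, while $1/x_1$ is not. So we can
choose $X_j\ge j$ with $\osc_{I_j}P\le1/j$.

Let $\Gamma$ be an isobar at level $t$. It suffices to show that
$\max_{I_j}P\ge t$ for large $j$. Fix a large $n$. The part of $\Gamma$
between its two points $z_n$ lies in $B_{2r_n}$, so it contains a cross-cut
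$\Gamma'$ of the region between $\gamma_n^-$ and $\gamma_n^+$. For large
$j$, let $D$ be the domain bounded by $\Gamma'$, the graphs $\gamma_n^\pm$,
and $I_j$.

Suppose $\max_{I_j}P<t$. Take a smooth nondecreasing $\phi$ that vanishes
near $(-\infty,\max_{I_j}P]$ and equals $1$ near $t$. By \eqref{theta} and
Green's formula,
\[
0\le\int_D\phi'(P)G'(\theta)|\bv|^2|\nabla\theta|^2\,dx
=\oint_{\partial D}\phi(P)\,dG(\theta).
\]
Only $\Gamma'$ contributes to the right side. It is traversed from
$\gamma_n^+$ to $\gamma_n^-$, so the right side equals $-1$, a
contradiction.
\end{proof}

From now on, fix an isobar $\Gamma$, its graphs $\gamma_n^\pm$, and one
large index $m$. Write $\gamma_m^+$ as $x_2=Y(x_1)$.

\begin{prop}\label{p:flat}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $M$, we have $\theta\ge\theta^+-\pi/4$ at all points with
$Y(x_1)\le x_2\le M$ and $x_1$ sufficiently large.
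\item There is a function $\Psi$ of one variable with the following
property. For each $\eps\in(0,1)$ there is $X_\eps$ such that
\[
|x_2-\Psi(\psi(x))|\le2\eps\quad\text{in }
K_\eps=\{x_2>Y(x_1),\ x_1>X_\eps+|x_2|\}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: streamlines far to the right.}
For large $n>m$, the graph $\gamma_n^+$ lies above $\gamma_m^+$. The part of
$\Gamma^+$ from $z_m$ to $z_n$ contains an arc that joins these graphs and
meets them only at its endpoints. This arc and the parts of the graphs to
the right of its endpoints bound a domain $S$. It lies in
$\{x_1\ge-2r_n,\ |x_2|\le3r_n\}$ and contains all points between the graphs
with $x_1>2r_n$. On $\partial S$ we have $\theta>\theta^+-\pi/4$.

Suppose that $\theta<\theta^+-\pi/4$ somewhere in $S$. By \eqref{meet}, an
isobar passes through such a point. Followed in the direction of decreasing
$\theta$, it cannot reach $\partial S$. It therefore meets $I_j$ for all
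large $j$. Its pressure is less than $\overline P$, contradicting
Lemma \ref{l:sections}. Hence
\begin{equation}\label{farright}
\theta^+-\pi/4\le\theta<\theta^+\quad\text{between $\gamma_m^+$ and
$\gamma_n^+$, for }x_1>2r_n .
\end{equation}

Replacing $\bv$ by $-\bv$ if necessary, we may assume $\partial_2\psi>0$
there. Let $c_n$ be the value of $\psi$ on $\gamma_n^+$. For each
$c\in[c_m,c_n]$, the region in \eqref{farright} meets $\{\psi=c\}$ in one
decreasing graph $x_2=Y_c(x_1)$. Let $\lambda_c$ be the whole streamline
containing it, and put $\Psi(c)=\lim_{x_1\to\infty}Y_c(x_1)$. These
definitions do not depend on $n$. Set $a=\Psi(c_m)$.

\emph{Step 2: Bernoulli's law.}
By Lemma \ref{l:sections}, the speed at $(X_j,Y_c(X_j))$ tends to
$V(c)=(2(H|_{\lambda_c}-\overline P))^{1/2}$. Since $P\le\overline P$, we
have $|\bv|\ge V(c)$ on all of $\lambda_c$. For $c<c'$, the difference
$Y_{c'}(X_j)-Y_c(X_j)$ is the integral of $1/|v_1|\ge1/|\bv|$ with respect
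to $\psi$ along $I_j$. By Fatou's lemma,
\begin{equation}\label{fatou}
\int_c^{c'}\frac{d\tau}{V(\tau)}\le\Psi(c')-\Psi(c).
\end{equation}

\emph{Step 3: transversal curves.}
Fix $\eps$ and $n$. Choose $\kappa\in(0.9,1)$ with
$(\kappa^{-1}-1)(\Psi(c_n)-a)\le\eps$, and a smooth unit vector field $\bw$
on $\R^2$ with $\bw\cdot\nabla\psi\ge\kappa|\nabla\psi|$. Let $J$ be the set
of $\xi\ge0$ for which the trajectory of $\bw$ from $(\xi,Y(\xi))$ reaches
the level $\psi=c_n$. For $\xi\in J$ and $c\in[c_m,c_n]$, let $\Xi(\xi,c)$
be the point of this trajectory where $\psi=c$. By transversality, $J$ is
relatively open and $\Xi$ is continuous.

In the region \eqref{farright}, the second component of $\bw$ has a positive
lower bound. So all large $\xi$ belong to $J$ and satisfy
$\Xi(\xi,c)\in\lambda_c$. Let $J_0$ be the unbounded component of $J$. The
path $\Xi(\cdot,c)$ on $J_0$ stays in one component of $\{\psi=c\}$, which
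must be $\lambda_c$. By Step 2, for $\xi\in J_0$ the length of the
trajectory between the levels $c<c'$ is at most
\begin{equation}\label{length}
\kappa^{-1}\int_c^{c'}\frac{d\tau}{V(\tau)}\le\Psi(c')-\Psi(c)+\eps .
\end{equation}
This bound is uniform in $\xi$, so $J_0$ is closed. Thus $J_0=[0,\infty)$.

By \eqref{length}, the path $\Xi(\cdot,c_n)$ stays in $\{x_1\ge-7r_n\}$, so
it never leaves the graph $\gamma_n^+$. Hence
$\Xi_2(\xi,c_n)\ge\Psi(c_n)$. Also, $\gamma_n^+$ comes within distance
$\Psi(c_n)-a+1$ of $(0,Y(0))$, and the speed on it is at least $n/2$. Since
$\bv$ is locally bounded, $\Psi(c_n)\to\infty$. With \eqref{farright}, this
proves (i).

Choose $X\ge0$, independent of $n$, with $Y(X)\le a+\eps$. Applying
\eqref{length} from $c$ to $c_n$, and from $c_m$ to $c$, gives
\begin{equation}\label{band}
\Psi(c)-\eps\le\Xi_2(\xi,c)\le\Psi(c)+2\eps\qquad(\xi\ge X).
\end{equation}
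Put $X_\eps=X+|a|+2$. By \eqref{length} and \eqref{band},
\[
\Xi_1(X,c)\le X+\Psi(c)-a+\eps\le X_\eps+|\Xi_2(X,c)|,
\]
so the curve $\Xi(X,\cdot)$ does not meet $K_\eps$.

\emph{Step 4: the curves cover $K_\eps$.}
Given $z\in K_\eps$, take $n$ so large that $\Psi(c_n)$ exceeds the height
of $z$. The set $D=\Xi((X,\infty)\times(c_m,c_n))$ is open by
transversality. Since $|\Xi_1(\xi,c)-\xi|$ is bounded, $\partial D$ is
contained in the union of $\Xi(X,\cdot)$, $\gamma_m^+$ and $\gamma_n^+$. The
horizontal ray going right from $z$ lies in $K_\eps$ and below $\gamma_n^+$,
so it misses $\partial D$. Its distant points belong to $D$, by
\eqref{farright}. Hence $z\in D$, and \eqref{band} gives (ii).
\end{proof}

\begin{coro}\label{c:upper}
There are $\delta_n\to0$ such that, for large $n$ and every good point $z$,
one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The arc $\sigma(z)$ is \emph{upper}: it passes above the origin, it
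satisfies $\theta^+-\pi/4<\theta<\theta^+$, and it descends by at most
$\delta_n$ over $[10r_n,20r_n]$.
\item The arc $\sigma(z)$ is \emph{lower}: it has the reflected properties.
\end{enumerate}
\end{coro}

\begin{proof}
The arc lies in $\{|x_2|\le5r_n\}$. The speed is bounded on $\gamma_m^\pm$
and on the segment of $\{x_1=0\}$ between them, so for large $n$ the
streamline of $z$ avoids these sets. By symmetry, suppose that $\sigma(z)$
passes above $\gamma_m^+$.

Fix $\eps$. For large $n$, all points above $\gamma_m^+$ with
$x_1\ge10r_n$ and $|x_2|\le6r_n$ belong to $K_\eps$. By
Proposition \ref{p:flat}(ii) and \eqref{cont}, the arc continues as a graph
for all $x_1\ge10r_n$, with slope in $(-1,1)$ and with height varying by at
most $4\eps$. Along it, $\theta$ stays within $\pi/4$ of one multiple of
$\pi$. By Proposition \ref{p:flat}(i), this multiple is $\theta^+$.
\end{proof}

\subsection{The pressure along a fast streamline}

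\begin{lemma}\label{l:osc}
There is $c_*>0$ such that $\osc_{\sigma(z)}P\ge c_*$ for all large $n$ and
all good points $z\in B_{r_n}$.
\end{lemma}

\begin{proof}
Write $r=r_n$. We may assume that $\sigma=\sigma(z)$ is upper. Fix
$\chi_0\in C_c^\infty((-20,20))$ that is nonnegative, is convex on
$(-\infty,10]$, and has $\chi_0(0)=1$. Put $\chi(x_1)=\chi_0(x_1/r)$. Let
$U$ be the region in $\{|x_1|<20r\}$ between $\sigma_n(\Gamma^-)$ and
$\sigma$. The function $\chi G(\theta)$ equals $\chi$ on $\sigma$ and
vanishes on the rest of $\partial U$. Green's formula and \eqref{theta} give
\begin{equation}\label{green}
-\int_\sigma P\chi'\,dx_1
=\int_U\chi G'(\theta)|\bv|^2|\nabla\theta|^2\,dx
-\int_U\chi'G(\theta)\,\partial_2P\,dx ,
\end{equation}
where $x_1$ increases along $\sigma$. The left side is at most
$C\osc_\sigma P$.

For large $n$, the region $U$ contains any given disc. So the first term on
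the right is at least $m_0-o(1)$, where
\[
m_0=\int_{\R^2}G'(\theta)|\bv|^2|\nabla\theta|^2\,dx .
\]
We have $m_0>0$ because $G(\theta)$ is not constant.

Let $A$ be the union of the upper arcs through good points of $U$. These
arcs cross $U$ from left to right, and $G(\theta)=1$ on them. On lower arcs
$G(\theta)=0$. Every other point of $U$ is in $N_n$. By \eqref{Nn} and
$|\chi'|\le C/r$, the set $U\setminus A$ contributes $o(1)$ to the last term
of \eqref{green}.

On $A$, use $-\partial_2P=\bv\cdot\nabla v_2$, the coarea formula for
$\psi$, and an integration by parts along each arc. Since $v_1v_2<0$ on
upper arcs,
\[
-\int_A\chi'\partial_2P\,dx=-\int_A\chi''v_1v_2\,dx
\ge-\frac C{r^2}\int_{A\cap\{x_1>10r\}}|v_1v_2|\,dx .
\]
On each arc, \eqref{growth} and Corollary \ref{c:upper} give
\[
\int_{\{x_1>10r\}}\frac{|v_1v_2|}{|\bv|}\,ds
=\int_{\{x_1>10r\}}|v_1|\,|dx_2|\le Cr^{1/2}\delta_n .
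\]
The total flux through the arcs is
$\int_{A\cap\{x_1=0\}}|v_1|\,dx_2\le Cr^{3/2}$. By the coarea formula,
$\int_{A\cap\{x_1>10r\}}|v_1v_2|\,dx\le Cr^2\delta_n$. Altogether,
$C\osc_\sigma P\ge m_0-o(1)$, uniformly in $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(i)}]
Write $r=r_n$ and
\[
g=\frac{|\nabla\theta|}{\min\{\theta^+-\theta,\ \theta-\theta^-\}} .
\]
Test \eqref{theta} with $\zeta^2/(\theta^+-\theta)$ and with
$\zeta^2/(\theta-\theta^-)$, where $\zeta$ is a standard cutoff between
$B_{25r}$ and $B_{50r}$. With \eqref{doubling}, this gives
\[
\int_{B_{25r}}|\bv|^2g^2\,dx\le Cr^{-2}E(50r)\le Cr^{-2}E(r).
\]
The union of the arcs $\sigma(z)$ through good points $z\in B_r$ lies in
$B_{25r}$. By \eqref{half}, it carries kinetic energy at least $E(r)/2$. By
the coarea formula, one of these arcs $\sigma$, lying on a regular
streamline, satisfies
\[
\int_\sigma|\bv|g^2\,ds\le Cr^{-2}\int_\sigma|\bv|\,ds .
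\]
The speed varies by at most a factor $2$ on $\sigma$, whose length is at
most $Cr$. Hence $\int_\sigma g\,ds\le C$, with $C$ independent of $n$.

We may assume that $\sigma$ is upper. Put $\vartheta=\theta^+-\theta$. Since
$|\partial_s\log\vartheta|\le g$, we have
$\max_\sigma\vartheta\le C\min_\sigma\vartheta$. The slope of $\sigma$ is
$-\tan\vartheta$, so Corollary \ref{c:upper} gives
$10r\min_\sigma\vartheta\le\delta_n$. Using \eqref{theta} and
\eqref{growth}, we conclude that
\[
\osc_\sigma P\le\int_\sigma|\bv|^2|\nabla\theta|\,ds
\le\max_\sigma\big(|\bv|^2\vartheta\big)\int_\sigma g\,ds\le C\delta_n .
\]
For large $n$ this contradicts Lemma \ref{l:osc}. So $P$ is constant, and
the flow is a shear flow.
\end{proof}

\section{Sharpness and examples}\label{s:ex}

It suffices to prove Theorem \ref{example} for $1/2<\alpha<1$. Put
\[
\beta=\frac1{2\alpha}-\frac12\in\Big(0,\frac12\Big),\qquad y=x_2,\qquad
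\rho=1+|y| .
\]
If $\Delta u=f(u)$ and $F'=f$, then
\begin{equation}\label{flow}
\bv=\nabla^\perp u,\qquad P=F(u)-\tfrac12|\nabla u|^2
\end{equation}
solves \eqref{euler}. We construct $f$ and $u$ with $\partial_1u>0$.

\subsection{The nonlinearity}
Consider the Abel transform
\[
\mathcal Ag(p)=\int_0^\infty\frac{g(p+\tau)}{\sqrt{2\tau}}\,d\tau .
\]
For $g\in C_c^\infty(\R)$, Fubini's theorem gives
$\mathcal A^2g(p)=\frac\pi2\int_p^\infty g$. Take $B\in C_c^\infty(\R)$ with
$B(p)=p-p^3$ on $[-2,2]$, and let $k=-\frac2\pi\mathcal A(B')$. Then $k$ is
smooth, bounded with all its derivatives, and zero for large positive
arguments. Moreover $\mathcal A(k')=B'$. For small $\delta>0$, define
\[
\mu(h)=1+\delta k(h)+\delta^2(1+h^2)^{\beta/2},\qquad
b(p)=\int_0^p\mathcal A(\mu') .
\]
The transform converges because $\beta<1/2$, and $b=\delta B+O(\delta^2)$ in
$C^1([-2,2])$. Fix $\delta$ so small that $\mu\ge1/2$ and
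\begin{equation}\label{cubic}
b'(0)>0,\qquad b(-2)>\max_{[0,2]}b,\qquad b(2)<\min_{[-2,0]}b .
\end{equation}
Let $M(h)=\int_0^h\mu$, $F=M^{-1}$ and $f=F'$. Then
\[
f(M(h))=\frac1{\mu(h)},\qquad f'(M(h))=-\frac{\mu'(h)}{\mu(h)^3},
\]
so $f$ is smooth, positive, bounded and Lipschitz.

For $|p|\le2$, let $U_p$ be the even solution of $U''=f(U)$ with
$U_p(0)=M(p)$. It satisfies $\frac12(U_p')^2=F(U_p)-p$, so the associated
shear flow has pressure $p$. It takes the value $M(h)$, $h\ge p$, at
$|y|=y_p(h)$, where
\[
y_p(h)=\int_p^h\frac{\mu(\tau)\,d\tau}{\sqrt{2(\tau-p)}}
=\int_0^{h-p}\frac{\mu(p+\tau)}{\sqrt{2\tau}}\,d\tau .
\]
Differentiating the last expression, we find as $h\to\infty$, uniformly in
$p$,
\begin{equation}\label{shift}
\begin{aligned}
\partial_py_p(h)&=b'(p)+O(h^{\beta-1/2}),\\
y_p(h)&=y_0(h)+b(p)+O(h^{\beta-1/2}).
\end{aligned}
\end{equation}
Thus $b(p)$ is the shift of $U_p$ at infinity. Also
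$y_p(h)\asymp h^{1/(2\alpha)}$, so $|U_p'|\asymp\rho^\alpha$ for large
$|y|$.

For $\lambda\in[b(2),b(-2)]$, define
\[
\underline u_\lambda(y)=U_{-2}\big(|y|+b(-2)-\lambda\big),\qquad
\overline u_\lambda(y)=U_2\big((|y|+b(2)-\lambda)_+\big).
\]
The first has at worst a convex corner, so it is a weak subsolution of
$\Delta u=f(u)$. The second is $C^{1,1}$ and is a supersolution, since
$f>0$. On $[2,\infty)$ the function
\[
h\mapsto\big(y_{-2}(h)-b(-2)\big)-\big(y_2(h)-b(2)\big)
\]
is strictly decreasing and tends to zero, so it is positive. This means that
$\underline u_\lambda<\overline u_\lambda$. Both barriers reach the value
$M(h)$ at $|y|=y_0(h)+\lambda+O(h^{\beta-1/2})$, where
$h\asymp\rho^{2\alpha}$. Since $2\alpha\beta=1-\alpha$, it follows that
\begin{equation}\label{sizes}
\overline u_\lambda-\underline u_\lambda\le C\rho^{1-\alpha},\qquad
f(s)\le C\rho^{\alpha-1},\qquad|f'(s)|\le C\rho^{-2}
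\end{equation}
for all $s\in[\underline u_\lambda(y),\overline u_\lambda(y)]$.

\subsection{A monotone solution}

\begin{lemma}\label{l:box}
In the square $D_n=(-n,n)^2$, the problem
\[
\Delta u=f(u)\ \text{ in }D_n,\qquad
u=\underline u_\lambda+\frac{x_1+n}{2n}
(\overline u_\lambda-\underline u_\lambda)\ \text{ on }\partial D_n
\]
has exactly one solution $u_{n,\lambda}\in C(\overline{D_n})$ between
$\underline u_\lambda$ and $\overline u_\lambda$. It is even in $y$,
satisfies $\partial_1u_{n,\lambda}>0$, and depends continuously on
$\lambda$.
\end{lemma}

\begin{proof}
Existence follows from the method of sub- and supersolutions. By the strong
maximum principle and the boundary data, any such solution lies strictly
between the barriers for $|x_1|<n$.

Let $u,\tilde u$ be two such solutions. Following \cite{BN}, for
$0<\tau\le2n$ consider $d_\tau=u(x_1+\tau,y)-\tilde u(x_1,y)$ on
$[-n,n-\tau]\times[-n,n]$. It is positive on the boundary of this rectangle,
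and positive everywhere when $\tau=2n$. If $d_\tau\ge0$, then $d_\tau>0$ by
the strong maximum principle. Decreasing $\tau$ continuously, we get
$d_\tau>0$ for all $\tau>0$. This gives uniqueness, and hence evenness. It
also gives $\partial_1u\ge0$, and the strong maximum principle makes this
strict. Since $f$ is bounded, the solutions form a precompact family in
$C(\overline{D_n})$, so uniqueness implies continuity in $\lambda$.
\end{proof}

\begin{prop}\label{p:entire}
For some $\lambda$ there is a smooth solution of $\Delta u=f(u)$ in $\R^2$
with $\underline u_\lambda\le u\le\overline u_\lambda$ and $\partial_1u>0$.
As $x_1\to\pm\infty$, its translates converge in $C^2_{\loc}$ to
$U_{p_\pm}$, where $-2\le p_-<p_+\le2$.
\end{prop}

\begin{proof}
Let $\lambda_n\to\lambda$. By interior estimates, a subsequence of
$u_{n,\lambda_n}$ converges smoothly on compact sets to an entire solution
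$u$. It is even in $y$, nondecreasing in $x_1$, and lies between the
barriers. Its limits as $x_1\to\pm\infty$ are therefore $U_{p_\pm}$, with
$-2\le p_-\le p_+\le2$. They too lie between the barriers, so \eqref{shift}
gives $b(p_\pm)=\lambda$.

If $\lambda=b(-2)$, then \eqref{cubic} forces $p_+<0$, so that
$u(0,0)\le M(p_+)<0$. Likewise, $u(0,0)>0$ if $\lambda=b(2)$. Hence, for
large $n$, $u_{n,\lambda}(0,0)$ changes sign as $\lambda$ runs through
$[b(2),b(-2)]$. Choose $\lambda_n$ with $u_{n,\lambda_n}(0,0)=0$, and let
$u$ be a corresponding limit. By the strong maximum principle, either
$\partial_1u>0$, which gives the proposition, or $u=U_0$.

Suppose $u=U_0$. By Harnack's inequality, a subsequence of
$\partial_1u_{n,\lambda_n}/\partial_1u_{n,\lambda_n}(0,0)$ converges to a
positive solution of $\Delta\varphi=f'(U_0)\varphi$ in $\R^2$. Hence
$\int(|\nabla\zeta|^2+f'(U_0)\zeta^2)\,dx\ge0$ for every
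$\zeta\in C_c^\infty(\R^2)$. Using long cutoffs in $x_1$, we see that the
operator $L=-d^2/dy^2+f'(U_0)$ is nonnegative on $\R$.

However, $Z=\partial_pU_p|_{p=0}$ is an even solution of $LZ=0$ with
$Z(0)=\mu(0)>0$. Differentiating $U_p(y_p(h))=M(h)$ and using \eqref{shift}
and \eqref{cubic}, we find
\[
Z(y_0(h))=-U_0'(y_0(h))\,\partial_py_p(h)\big|_{p=0}<0
\qquad\text{for large }h.
\]
So $L$ has first Dirichlet eigenvalue zero on a bounded interval, and a
negative one on any larger interval. This is a contradiction.
\end{proof}

\subsection{Estimates for the flow}

\begin{proof}[Proof of Theorem \ref{example}]
Take $u$ from Proposition \ref{p:entire}, and define $(\bv,P)$ by
\eqref{flow}. Then $v_2=w:=\partial_1u>0$, and (ii) follows from the
convergence to $U_{p_\pm}$.

By \eqref{sizes}, the difference $d=u-U_{p_-}$ satisfies
$0\le d\le C\rho^{1-\alpha}$ and $|\Delta d|\le C\rho^{-2}d$. The interior
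gradient estimate on discs of radius $\rho/2$ gives
$|\nabla d|\le C\rho^{-\alpha}$. Thus
\begin{equation}\label{grad}
w\le C\rho^{-\alpha},\qquad\partial_2u=U_{p_-}'+O(\rho^{-\alpha}),
\end{equation}
which proves (i).

The positive function $w$ solves $\Delta w=f'(u)w$, with
$|f'(u)|\le C\rho^{-2}$. Harnack's inequality and the gradient estimate on
the same discs give $|\nabla w|\le Cw/\rho$. In particular,
$|\partial_{22}u|=|f(u)-\partial_1w|\le C\rho^{\alpha-1}$. From
\eqref{flow},
\[
\partial_1P=w\,\partial_{22}u-\partial_2u\,\partial_2w,\qquad
\partial_2P=\partial_2u\,\partial_1w-w\,\partial_2w ,
\]
so that $|\nabla P|\le C\rho^{\alpha-1}w$. Moreover,
$\int_\R w\,dx_1=U_{p_+}-U_{p_-}\le C\rho^{1-\alpha}$. Consequently
\begin{equation}\label{gradP}
|\nabla P|\le\frac C{1+|y|},\qquad\int_\R|\nabla P(x_1,y)|\,dx_1\le C .
\end{equation}
The set $\{|\nabla P|>s\}$ therefore lies in $\{|y|\le C/s\}$ and meets each
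horizontal line in a set of length at most $C/s$. Its area is at most
$Cs^{-2}$, which proves (iv).

Finally, take the flow angle $\theta$ with values in $(0,\pi)$. Since
$\bv=(-\partial_2u,w)$, \eqref{grad} shows that $\theta\to\pi$ as
$y\to+\infty$ and $\theta\to0$ as $y\to-\infty$, uniformly in $x_1$.
Integrate the identity
$\Div(\theta\nabla^\perp P)=|\bv|^2|\nabla\theta|^2$ over
$(-R',R')\times(-R,R)$ and let $R'\to\infty$. The vertical sides contribute
nothing in the limit, because $\nabla P\to0$ uniformly on them. We obtain
\[
\T(\bv,\R\times(-R,R))
=\int_\R(\theta\,\partial_1P)(x_1,R)\,dx_1
-\int_\R(\theta\,\partial_1P)(x_1,-R)\,dx_1 .
\]
On each horizontal line, $\int_\R\partial_1P\,dx_1=p_+-p_-$. Letting
$R\to\infty$ and using \eqref{gradP}, we get $\T=\pi(p_+-p_-)$. By (ii) and
\eqref{lower},
\[
p_+-p_-\le\osc_{\R^2}P\le\T/\pi=p_+-p_- .
\]
This proves (iii).
\end{proof}

\begin{thebibliography}{99}

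\bibitem{BN} H.~Berestycki and L.~Nirenberg, \emph{On the method of moving
planes and the sliding method}, Bol. Soc. Brasil. Mat. \textbf{22} (1991),
1--37.

\bibitem{BKK} J.~Bourgain, M.~V.~Korobkov and J.~Kristensen, \emph{On the
Morse--Sard property and level sets of Sobolev and BV functions}, Rev. Mat.
Iberoam. \textbf{29} (2013), 1--23.

\bibitem{BM} H.~Brezis and P.~Mironescu, \emph{Sobolev Maps to the Circle},
Birkh\"auser, 2021.

\bibitem{CLMS} R.~Coifman, P.-L.~Lions, Y.~Meyer and S.~Semmes,
\emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl.
\textbf{72} (1993), 247--286.

\bibitem{DR} F.~De Regibus and D.~Ruiz, \emph{Monotone heteroclinic
solutions to semilinear PDEs in cylinders and applications}, Calc. Var.
Partial Differential Equations (2025); arXiv:2407.04546.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, Springer, 2001.

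\bibitem{GLXX} C.~Gui, Q.~Li, C.~Xie and H.~Xu, \emph{Pressure estimates and
classifications for steady $H^1_{\rm loc}$-solutions to two-dimensional
incompressible Euler equations}, arXiv:2609.32647.

\bibitem{GRXX} C.~Gui, D.~Ruiz, C.~Xie and H.~Xu, \emph{Least total
curvature solutions to steady Euler system and monotone solutions to
semilinear equations in a strip}, Arch. Ration. Mech. Anal. (2026);
arXiv:2507.11837.

\bibitem{GWXY} C.~Gui, X.~Wang, H.~Xu and W.~Yang, \emph{A necessary and
sufficient condition for steady Euler flows to be shear flows in an infinite
strip}, arXiv:2611.29514.

\bibitem{GXX} C.~Gui, C.~Xie and H.~Xu, \emph{On a classification of steady
solutions to two-dimensional Euler equations}, Comm. Math. Phys. (2026);
arXiv:2405.15327.

\bibitem{HN1} F.~Hamel and N.~Nadirashvili, \emph{Shear flows of an ideal
fluid and elliptic equations in unbounded domains}, Comm. Pure Appl. Math.
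\textbf{70} (2017), 590--608.

\bibitem{HN2} F.~Hamel and N.~Nadirashvili, \emph{A Liouville theorem for
the Euler equations in the plane}, Arch. Ration. Mech. Anal. \textbf{233}
(2019), 599--642.

\bibitem{MSZ} J.~Mal\'y, D.~Swanson and W.~P.~Ziemer, \emph{The co-area
formula for Sobolev mappings}, Trans. Amer. Math. Soc. \textbf{355} (2003),
477--492.

\bibitem{Vil} S.~Villegas, \emph{Sharp Liouville theorems},
arXiv:2003.09289.

\end{thebibliography}

\end{document}
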